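\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\Reg}{\mathsf{Reg}}
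\newcommand{\HC}{\mathrm{HC}}
\newcommand{\pat}{\mathrm{pat}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title{Projective Sets Which Are Borel Nowhere under Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\AD + V = L(\R)$. It is shown that there are a $\sigma$-ideal $I$, whose forcing $\bbP_I$ of $I^+$ Borel sets is proper, and a $\Delta^1_3$ set $W$ such that $W \cap C$ is not Borel for any $I^+$ Borel set $C$. The ideal is projective in the codes. Hence neither $\AD$ nor $\AD^+$ implies that all sets of reals are regular for all proper idealized forcings. Over $\ZF + \DC + \AD^+$, this regularity statement implies that $\R^\sharp$ exists, but it does not imply $\AD_\R$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper is concerned with the following problem:

\medskip
\noindent\textbf{Question:} Assume $\AD$. If $I$ is a $\sigma$-ideal on $\R$ with $\bbP_I$ proper and $A \subseteq \R$, must $A \cap C$ be Borel for some $I^+$ Borel set $C$?
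\medskip

A set is $I^+$ if it does not belong to $I$, and $\bbP_I$ is the collection of $I^+$ Borel sets ordered by inclusion. If $A \cap C$ is Borel, then one of $A \cap C$ and $C \setminus A$ is a condition. So the question, asked below each condition, is whether every set is \emph{$I$-regular}. For the meager and null ideals, $I$-regularity is the Baire property and Lebesgue measurability, and the positive answer is classical. What is being asked is whether those theorems are instances of a general one.

Some hypothesis on $I$ is needed. The set $\mathrm{WO}$ is not regular for the ideal generated by the Borel sets that meet $\mathrm{WO}$ in a bounded set. Properness is the usual hypothesis, because of a characterization due to Zapletal (Fact \ref{properness}): $\bbP_I$ is proper exactly when the points generic over a countable elementary substructure $M$ form an $I^+$ Borel set below each condition in $M$.

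The earlier results point toward a positive answer. In $\ZFC$ with large cardinals, universally Baire sets are $I$-regular whenever $\bbP_I$ is proper \cite{Zapletal}. Chan \cite{Chan} and Drucker \cite{Drucker} showed from large cardinals that analytic equivalence relations with Borel classes are Borel on an $I^+$ Borel set. Chan and Magidor \cite{ChanMagidor} extended this to all equivalence relations with Borel classes under $\DC + \AD_\R + V = L(\mathcal{P}(\R))$. Answering Question 2.6.5 of Khomskii \cite{Khomskii}, Ikegami \cite{Ikegami} proved from $\DC + \AD_\R$ that all sets are $I$-regular whenever $\bbP_I$ is proper.

Under $\AD^+$, the available results ask more of the forcing. Neeman and Norwood \cite{NeemanNorwood} proved an embedding theorem for absolutely proper forcings. Schilhan \cite{Schilhan} recently obtained dichotomy and uniformization theorems for the provably $\bDelta^1_2$ on $\bSigma^1_1$ ideals with his universality property. These results leave the question open for $\AD$ and $\AD^+$, even in $L(\R)$. It will be shown that the answer is negative:

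\medskip
\noindent\textbf{Theorem \ref{main theorem}.} \textit{\emph{($\ZF + \AD + V = L(\R)$)} There are a $\sigma$-ideal $I$ on $\R$ and a $\Delta^1_3$ set $W$ such that $\bbP_I$ is proper, the set of codes of $I^+$ Borel sets is $\Sigma^1_4$, and every $I^+$ Borel set meets both $W$ and its complement.}
\medskip

One conflict with the literature must be pointed out. The abstract of \cite{Ikegami} also states that $\DC + \AD^+$ suffices when the set of codes of $I^+$ Borel sets is $\bDelta^2_1$. With properness understood in the usual way (Definition \ref{proper}), Theorem \ref{main theorem} contradicts that statement. Its proof has not been examined here, and no result of \cite{Ikegami} is used below. Remark \ref{trees} shows where an argument through Suslin representations would break down. The theorem under $\AD_\R$ is not affected.

The proof starts from the idea of \cite{Chan}. There, an ordinal attached to a point $x$ is bounded by the height of $M$, for all $x$ generic over $M$, because a sharp \emph{belonging to $M$} makes $M[x]$ correct. The concluding section of \cite{Chan} observes that such bounds can fail on every condition if the generic real codes the universe. In $L(\R)$ under $\AD$, every real has a sharp but $\R$ does not. So the sharp of $M \cap \R$ exists, lies \emph{outside} $M$, and lists the traces of all the dense sets in $M$. This will be used to make a coding forcing proper. A generic real over $M$ then carries a decoding procedure which runs through all the countable ordinals of $M$, and the outcome of the next step is not controlled by $M$.

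The coding combines the reshaping and almost disjoint coding of Jensen and Solovay \cite{JensenSolovay}. The method of reshaping at a limit stage, by marking an $\omega$-sequence on a diagonal intersection of clubs, is taken from the work of Shelah and Stanley \cite{ShelahStanley} and Schindler \cite{Schindler} in $\ZFC$. They apply it in the absence of large cardinals. Here the sharps provided by determinacy are what make it work.

Section \ref{basic concepts} fixes the terminology. Section \ref{guessing} isolates a guessing principle and derives it from sharps in $L(A,\R)$. Section \ref{reshaping} uses the principle to reshape. Section \ref{negative answer} defines the ideal and proves the main theorem. Section \ref{consequences} shows that Borel canonization and projective absoluteness for proper forcings on the reals also fail in $L(\R)$.

Section \ref{positive answers} returns to the original direction of the argument of \cite{Chan}. It shows that $\Delta^1_3$ cannot be lowered to $\bSigma^1_2$ or $\bPi^1_2$ in the main theorem, and that $\AD_\R$ is not necessary for a positive answer:

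\medskip
\noindent\textbf{Theorem \ref{without ADR}.} \textit{\emph{($\ZF + \DC + \AD_\R$)} There is an inner model of $\ZF + \DC + \AD^+ + \neg\AD_\R$ in which all sets of reals are $I$-regular whenever $\bbP_I$ is proper.}

\section{Basic Concepts}\label{basic concepts}

The base theory is $\ZF + \DC$. A real is a subset of $\omega$, identified with its characteristic function, and $\R$ is the set of reals. Uncountable Polish spaces are Borel isomorphic, so only ideals on $\R$ are considered. Ideals contain all singletons and do not contain $\R$. Members of $\HC$, the set of hereditarily countable sets, are coded by reals in the usual absolute way.

A Borel set is reinterpreted in a generic extension through a code. By Mostowski absoluteness, this does not depend on the code, and it respects inclusions, complements, and countable unions from the ground model.

Throughout, $\theta$ denotes a sufficiently large limit ordinal. For a countable $M \prec V_\theta$, let $\sigma_M = M \cap \R$ and $\delta_M = M \cap \omega_1$. Every countable set which belongs to $M$ is a subset of $M$.

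\begin{definition}\label{proper}
Let $\bbP$ be a forcing and let $M \prec V_\theta$ be countable with $\bbP \in M$. A condition $q$ is \emph{$M$-generic} if $D \cap M$ is predense below $q$ for every dense $D \in M$. $\bbP$ is \emph{proper} if for all sufficiently large $\theta$ and all such $M$, every condition in $M$ has an $M$-generic extension.

A real $x$ is \emph{$\bbP_I$-generic over $M$} if $x \in \bigcup (D \cap M)$ for every dense $D \subseteq \bbP_I$ in $M$.
\end{definition}

See \cite{AsperoKaragila} for properness under $\DC$. Using their structures $H(\kappa)$ in place of $V_\theta$ changes none of the arguments below. If $x$ is $\bbP_I$-generic over $M$, then $\{B \in \bbP_I \cap M : x \in B\}$ is a filter on $\bbP_I \cap M$, since the conditions contained in or disjoint from a given Borel set are dense.

\begin{fact}\label{properness}
\emph{(\cite{Zapletal}, Proposition 2.2.2)} $\bbP_I$ is proper if and only if for all $M$ as above and all $B \in \bbP_I \cap M$, the Borel set $C = \{x \in B : x \text{ is $\bbP_I$-generic over } M\}$ is $I^+$.
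\end{fact}

\begin{proof}
The proof does not need the axiom of choice. If $B' \subseteq B$ is $M$-generic, then $B' \setminus \bigcup(D \cap M) \in I$ for each dense $D \in M$. So $B' \setminus C \in I$ and $C$ is $I^+$. Conversely, any $I^+$ Borel subset of $C$ has $I^+$ intersection with a member of the countable set $D \cap M$. So $C$ is $M$-generic if it is $I^+$.
\end{proof}

\begin{definition}
(\cite{Khomskii}) A set $A \subseteq \R$ is \emph{$I$-regular} if every $B \in \bbP_I$ has a subset $C \in \bbP_I$ with $C \subseteq A$ or $C \cap A = \emptyset$. Let $\Reg$ be the statement that all sets of reals are $I$-regular for every $\sigma$-ideal $I$ with $\bbP_I$ proper.
\end{definition}

\begin{question}\label{main question}
Does $\ZF + \DC + \AD$, or at least $\ZF + \DC + \AD^+$, prove $\Reg$?
\end{question}

\begin{fact}\label{determinacy facts}
$\AD$ implies that every real has a sharp and that there is no $\omega_1$-sequence of distinct reals. $\AD + V = L(\R)$ implies $\DC$ and $\AD^+$.
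\end{fact}

\begin{proof}
See \cite{Kanamori} for the first statement, and \cite{Kechris} and \cite{Larson} for the second.
\end{proof}

\section{Guessing Sets of Reals with Sharps}\label{guessing}

A collection of countable sets of reals is a \emph{club} if it is cofinal under inclusion and closed under unions of increasing $\omega$-sequences. The next definition is a form of Jensen's $\diamondsuit^*$ for countable sets of reals.

\begin{definition}
A \emph{guessing function} is a function $J$ which assigns a set $J(\sigma) \subseteq \sigma \times \sigma$ to each countable $\sigma \subseteq \R$ and has the following property. For every $D \subseteq \R$, there is a club of $\sigma$ for which $D \cap \sigma$ is one of the sections $J(\sigma)_z = \{y : (z,y) \in J(\sigma)\}$, $z \in \sigma$.
\end{definition}

\begin{lemma}\label{traces}
Let $J$ be a guessing function and let $M \prec V_\theta$ be countable with $J \in M$. If $D \in M$ and $D \subseteq \HC$, then for some $z \in \sigma_M$, $D \cap M$ is the collection of sets coded by members of $J(\sigma_M)_z$.
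\end{lemma}

\begin{proof}
Let $D'$ be the set of codes of members of $D$. Some club in $M$ witnesses the guessing of $D'$. The set $\sigma_M$ is the union of an increasing sequence of members of this club which lie in $M$, so it belongs to the club. Finally, $D \cap M$ consists of the sets coded by members of $D' \cap \sigma_M$.
\end{proof}

For a transitive set $X$, let $L_\gamma(X)$ be the constructible hierarchy which begins with $L_0(X) = X$. Two standard properties will be used, for $\gamma$ an uncountable cardinal. First, there is a surjection of ${}^{<\omega}\gamma \times {}^{<\omega}X$ onto $L_\gamma(X)$ which is definable over $L_\gamma(X)$ from $X$. Second, if $X \in H \prec L_\gamma(X)$ and $\pi$ is the Mostowski collapse of $H$, then $\pi[H] = L_\beta(\pi(X))$ for some $\beta$.

\begin{proposition}\label{guessing exists}
Suppose that every real has a sharp and that $\mathcal{P}(\R) \subseteq L(A,\R)$ for some $A \subseteq \R$. Then there is a guessing function $J$.

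If $A = \emptyset$, then in addition, for reals $w$ coding a sequence $(w_i : i \in \omega)$, the set $\{(m,n) : (w_m,w_n) \in J(\{w_i : i \in \omega\})\}$ is uniformly arithmetical in $w^\sharp$.
\end{proposition}

\begin{proof}
For a countable $\sigma \subseteq \R$, let $X_\sigma = \omega \cup \sigma \cup \{\sigma, A \cap \sigma\}$. This set is transitive. Let $w$ be a real which codes an enumeration of $\sigma$ and records which of its terms are in $A$. Then $L_{\omega_1}(X_\sigma)$, $X_\sigma$, and each member of $X_\sigma$ are definable from $w$ over $L_{\omega_1}[w]$. So the countable Silver indiscernibles of $L[w]$ form a club $\Lambda \subseteq \omega_1$ of indiscernibles for $L_{\omega_1}(X_\sigma)$ with parameters from $X_\sigma \cup \{X_\sigma\}$. Any two clubs have infinite intersection, so the theory of these indiscernibles does not depend on $w$.

Fix a recursive list $(\varphi_n : n \in \omega)$ of formulas and a recursive injection $(n,u) \mapsto \langle n,u \rangle$ of $\omega \times \R$ into $\R$. Put $(z,y) \in \sigma \times \sigma$ into $J(\sigma)$ if $z = \langle n,u \rangle$ for some $u \in \sigma$ and
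$$L_{\omega_1}(X_\sigma) \models \varphi_n(y,u,\sigma,A \cap \sigma, \bar c),$$
where $\bar c$ is an increasing tuple from $\Lambda$ of the appropriate length. The displayed statement is decided by $w^\sharp$, which gives the claim about complexity.

Fix $D \subseteq \R$. Let $X = \R \cup \{\R, A\}$ and choose an uncountable cardinal $\gamma$ with $D \in L_\gamma(X)$. Let $H(\sigma)$ be the set of elements of $L_\gamma(X)$ definable there from $X$, $\R$, $A$, $D$, and members of $\sigma$. Consider the collection of countable $\sigma$ such that
$$H(\sigma) \prec L_\gamma(X) \quad \text{and} \quad H(\sigma) \cap \R = \sigma.$$
It is closed under increasing unions. It also contains $\sigma = H' \cap \R$ whenever $H' \prec L_\gamma(X)$ is countable and contains $X,\R,A,D$. Indeed, $H(\sigma) \subseteq H'$. Any true existential statement with parameters in $H(\sigma)$ has a witness which is the value of the definable surjection at a tuple of ordinals and a tuple from $X \cap H'$. Minimizing the tuple of ordinals gives a witness in $H(\sigma)$. So the collection is a club.

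Let $\sigma$ be in this club. The collapse of $H(\sigma)$ sends $X$ to $X_\sigma$ and $D$ to $D \cap \sigma$. Hence $D \cap \sigma \in L_{\omega_1}(X_\sigma)$. Now let $H^*$ be the set of elements of $L_{\omega_1}(X_\sigma)$ definable from parameters in $X_\sigma \cup \{X_\sigma\} \cup \Lambda$. This is an elementary substructure with uncountably many ordinals, so it collapses onto $L_{\omega_1}(X_\sigma)$. The collapse fixes $\sigma$ and each subset of $\sigma$ in $H^*$. Therefore $D \cap \sigma \in H^*$. As $\sigma$ is closed under recursive operations, the finitely many reals in a definition of $D \cap \sigma$ can be replaced by a single $u \in \sigma$, and $D \cap \sigma = J(\sigma)_{\langle n,u \rangle}$ for some $n$.
\end{proof}

\section{Reshaping}\label{reshaping}

Fix a guessing function $J$ for this section and the next.

\begin{definition}
Let $\alpha < \omega_1$ and $a \subseteq \alpha$. For a limit ordinal $\lambda$ with $\lambda + \omega \leq \alpha$, the \emph{block} of $a$ at $\lambda$ is the real $b_\lambda = \{n : \lambda + n \in a\}$. For $\xi \leq \alpha$, let $\sigma_\xi = \{b_\lambda : \lambda + \omega \leq \xi\}$. With $\lambda$ and $\lambda'$ ranging over limit ordinals, let
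$$c(\alpha,a) = \{(\xi,\lambda,\lambda') : \lambda + \omega, \lambda' + \omega \leq \xi \leq \alpha \text{ and } (b_\lambda, b_{\lambda'}) \in J(\sigma_\xi)\}.$$

A \emph{history} is a triple $h = (\alpha,a,p)$ with $\alpha < \omega_1$ and $a,p \subseteq \alpha$. Its components are denoted $|h|$, $a_h$, and $p_h$. For $\xi \leq \alpha$, let $h \upharpoonright \xi = (\xi, a \cap \xi, p \cap \xi)$. These are the initial segments of $h$, and $h$ is said to extend them. Let
$$N(h) = L[\alpha,a,p,c(\alpha,a)],$$
where the parameters are coded canonically as one set of ordinals.

A history $h$ is \emph{reshaped} if every $\xi \leq |h|$ is countable in $N(h \upharpoonright \xi)$. Let $\bbQ$ be the set of reshaped histories, ordered by extension. For $h \in \bbQ$, the \emph{key} $k(h)$ is the least real, in the canonical wellordering of $N(h)$, which codes a wellordering of type $|h|$.
\end{definition}

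Observe that $N(h \upharpoonright \xi) \subseteq N(h)$, and that histories of different lengths have different keys.

\begin{lemma}\label{extension}
Let $h = (\alpha,a,p) \in \bbQ$.

(i) Every extension of $h$ of length less than $\alpha + \omega$ is in $\bbQ$.

(ii) If $\alpha \leq \alpha' < \omega_1$, $a' \subseteq \alpha'$, and $a' \cap \alpha = a$, then $h$ has an extension $(\alpha',a',p') \in \bbQ$ such that $p' \setminus \alpha$ contains no limit ordinal.
\end{lemma}

\begin{proof}
(i) holds since $\alpha$ is countable in $N(h)$. For (ii), if $\alpha' < \alpha + \omega$, take $p' = p$. Otherwise let $w$ code a wellordering of type $\alpha'$ and let $p' = p \cup \{\alpha + n + 1 : n \in w\}$. Call the resulting history $h'$. If $\alpha + \omega \leq \xi \leq \alpha'$, then $w \in N(h' \upharpoonright \xi)$, so $\xi$ is countable there. Smaller $\xi$ are covered by (i).
\end{proof}

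The guessing property of $J$ is used only in the following lemma.

\begin{lemma}\label{complete history}
Let $M \prec V_\theta$ be countable with $J \in M$, and let $h_0 \in \bbQ \cap M$. Then $h_0$ has an extension $\bar h \in \bbQ$ of length $\delta_M$ such that all proper initial segments of $\bar h$ are in $M$ and every dense open $D \subseteq \bbQ$ in $M$ contains one of them.
\end{lemma}

Such an $\bar h$ will be called \emph{complete for $M$}.

\begin{proof}
Write $\delta = \delta_M$ and $\sigma = \sigma_M$. Let $\bbA$ be the set of pairs $(\alpha',a')$ with $a' \subseteq \alpha' < \omega_1$, ordered by end extension. Take a descending sequence in $\bbA \cap M$ which begins with $(|h_0|,a_{h_0})$ and meets every dense subset of $\bbA$ in $M$. Its union is a pair $(\delta,a)$, and $a \cap \xi \in M$ for all $\xi < \delta$. By density, the blocks of $a$ are exactly the members of $\sigma$.

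Let $N = L[a,c(\delta,a)]$. This model of $\ZFC$ contains $\sigma$ and $J(\sigma)$. In $N$, $\sigma$ has size at most $|\delta|$, and every $\xi < \delta$ is countable. By Lemma \ref{traces}, there is a family $\mathcal{T} \in N$, of size at most $|\delta|$ in $N$, such that $D \cap M \in \mathcal{T}$ for every $D \subseteq \HC$ in $M$. In particular,
$$Q_a = \{h \in \bbQ \cap M : a_h = a \cap |h|\}$$
belongs to $N$.

For $h \in Q_a$ and a limit ordinal $\xi$ with $|h| \leq \xi < \delta$, call an extension $h'$ of $h$ \emph{$\xi$-marked} if $\xi$ is the least limit ordinal in $p_{h'} \setminus |h|$.

\smallskip
Claim: If $D \in M$ is dense open in $\bbQ$, then for all such $h$ and $\xi$, $h$ has a $\xi$-marked extension in $Q_a \cap D$.

Proof of Claim: Apply Lemma \ref{extension} in $M$, first (ii) to reach length $\xi$ and then (i) to add $\xi$. This gives a $\xi$-marked extension $g \in Q_a$ of length $\xi + 1$. By (ii) again, the set of pairs $(|h'|,a_{h'})$, for $h' \in D$ extending $g$, is dense in $\bbA$ below $(\xi + 1, a \cap (\xi + 1))$. This set is in $M$, so it contains some $(\alpha', a \cap \alpha')$ with $\alpha' < \delta$. By elementarity, a corresponding $h'$ can be found in $M$. This proves the claim.
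\smallskip

Let $(D_n : n \in \omega)$ list the dense open subsets of $\bbQ$ in $M$. Histories $h_{n+1} \in Q_a \cap D_n$ will be chosen, each extending $h_n$. Their lengths are then cofinal in $\delta$, so their union is a history $\bar h = (\delta,a,p)$ with $N \subseteq N(\bar h)$. It remains to arrange that $\delta$ is countable in $N(\bar h)$.

(Case I) $\delta$ is countable in $N$: Any choice given by the claim will do.

(Case II) $\delta = \omega_1^N$: For $h \in Q_a$ and $Y \in \mathcal{T}$, define $f_{h,Y} : \delta \rightarrow \delta$ by letting $f_{h,Y}(\xi)$ be the least length of a $\xi$-marked extension of $h$ in $Q_a \cap Y$, and $0$ if there is none. In $N$, list these functions as $(f_i : i < \delta)$ and let
$$E = \{\xi < \delta : \xi \text{ is a limit and } (\forall i, \eta < \xi)(f_i(\eta) < \xi)\}.$$
Then $E \in N$, and $E$ is unbounded in $\delta$ since $\delta$ is regular and uncountable in $N$.

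Given $h_n$, choose $i$ with $f_i = f_{h_n, D_n \cap M}$ and choose $\xi_n \in E$ above $i$ and $|h_n|$. By the claim, $h_n$ has a $\xi_n$-marked extension $h_{n+1} \in Q_a \cap D_n$ of length $f_i(\xi_n)$. This length is below the next member of $E$ after $\xi_n$. Hence $\xi_n$ is the only member of $p \cap E$ in the interval $[|h_n|,|h_{n+1}|)$. So
$$(p \cap E) \setminus |h_0| = \{\xi_n : n \in \omega\}.$$
This set belongs to $N(\bar h)$ and is cofinal in $\delta$. Since all smaller ordinals are countable in $N(\bar h)$, so is $\delta$.
\end{proof}

\section{Negative Answer under Determinacy}\label{negative answer}

Next, a history will be coded by a real, with each entry stored at a location given by the key of the preceding part.

Fix a recursive injection $\iota$ of ${}^{<\omega}2 \times 3$ into the even numbers. For $z \in \R$ and $j < 3$, let $K(z,j) = \{\iota(z \upharpoonright n, j) : n \in \omega\}$. These sets are infinite, and distinct pairs $(z,j)$ give almost disjoint sets. The \emph{pattern} of $x$ at $z$ is
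$$\pat(x,z) = \{j < 3 : x \cap K(z,j) \text{ is finite}\}.$$
For a history $h$ and $\xi < |h|$, define $h(\xi) \subseteq \{0,1\}$ by $0 \in h(\xi) \Leftrightarrow \xi \in a_h$ and $1 \in h(\xi) \Leftrightarrow \xi \in p_h$.

\begin{definition}\label{obeys}
Let $h$ be a history whose proper initial segments are in $\bbQ$. A real $x$ \emph{obeys} $h$ if $\pat(x,k(h \upharpoonright \xi)) = h(\xi) \cup \{2\}$ for all $\xi < |h|$. Let
$$W = \{x : (\exists h \in \bbQ)(x \text{ obeys } h \text{ and } \pat(x,k(h)) = \emptyset)\}.$$
\end{definition}

By induction on $\xi$, if $x$ obeys two histories, then one extends the other. The digit $2$ is the instruction to continue: if $x$ obeys $h \in \bbQ$, then $x$ obeys a proper extension of $h$ if and only if $2 \in \pat(x,k(h))$. The set of reals which obey a fixed history is Borel.

\begin{definition}
Let $\bbS$ consist of the triples $r = (h,s,F)$, where $h \in \bbQ$, $s \in {}^{<\omega}2$, and $F$ is a finite subset of
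$$\{K(k(h \upharpoonright \xi),j) : \xi < |h| \text{ and } j \in h(\xi) \cup \{2\}\}.$$
Let $(h',s',F') \leq (h,s,F)$ if $h'$ extends $h$, $s' \supseteq s$, $F' \supseteq F$, and $s'(n) = 0$ for all $n \in \bigcup F$ with $|s| \leq n < |s'|$. The sequence $s$ is the \emph{stem} of $r$. Let $[r]$ be the Borel set of all $x$ such that $x$ obeys $h$, $x$ extends $s$, and $x \cap \bigcup F \subseteq |s|$.

For a filter $G$, let $x_G$ be the union of the stems of its members. Let $\dot x$ be the name for this real. Let $I$ be the collection of all subsets of Borel sets $B$ such that $\forces_\bbS \dot x \notin B$.
\end{definition}

$I$ is a $\sigma$-ideal. It contains the singletons because stems are unrestricted at odd numbers. A Borel set $B$ is $I^+$ if and only if some condition forces $\dot x \in B$. The relation $r \forces \dot x \in B$ is defined by recursion on a code for $B$. Like the other objects above, it is definable from $J$ in $V_\theta$.

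Two properties follow directly from the definitions, and they also hold for reals $x$ in generic extensions. If $r' \leq r$, then $[r'] \subseteq [r]$. If $x \in [r] \cap [r']$, then the longer history, the longer stem, and the union of the third coordinates form a common extension $r''$ of $r$ and $r'$ with $x \in [r'']$.

If $J \in M \prec V_\theta$, a filter on $\bbS \cap M$ is \emph{generic over $M$} if it meets every dense subset of $\bbS$ in $M$.

\begin{lemma}\label{filter from real}
Let $M \prec V_\theta$ be countable with $J \in M$.

(i) If $G$ is $\bbS$-generic over $V$, then $G = \{r \in \bbS : x_G \in [r]\}$. If $G$ is generic over $M$, then $G = \{r \in \bbS \cap M : x_G \in [r]\}$.

(ii) If $G$ is generic over $M$ and $B \in M$ is Borel, then $x_G \in B$ if and only if some member of $G$ forces $\dot x \in B$.
\end{lemma}

\begin{proof}
(i) All dense sets used here are in $M$ if $r$ is. Suppose $r = (h,s,F) \in G$. Then $x_G$ extends $s$ and $x_G \cap \bigcup F \subseteq |s|$. Let $\xi < |h|$, $j < 3$, and $K = K(k(h \upharpoonright \xi),j)$. If $j \in h(\xi) \cup \{2\}$, then densely many conditions below $r$ have $K$ in their third coordinate, so $x_G \cap K$ is finite. Otherwise, since keys of different lengths are different, $K$ is almost disjoint from $\bigcup F'$ for every $(h',s',F') \leq r$. So a further element of $K$ can always be added to the stem, and $x_G \cap K$ is infinite. Thus $x_G \in [r]$.

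Conversely, suppose $x_G \in [r]$. For each $r' \in G$, $x_G \in [r] \cap [r']$, so $r$ and $r'$ are compatible. As $G$ meets the set of conditions which are below $r$ or incompatible with $r$, $r \in G$.

(ii) Use induction on a code for $B$ in $M$. Basic open sets are decided by stems. For complements, use the dense set of conditions which decide $\dot x \in B$. For a union $B = \bigcup_n B_n$, use the dense set of conditions which force $\dot x \notin B$ or force $\dot x \in B_n$ for a particular $n$.
\end{proof}

\begin{lemma}\label{master condition}
Let $M \prec V_\theta$ be countable with $J \in M$, and let $\bar h$ be complete for $M$. Every $q \in \bbS$ whose history extends $\bar h$ is $M$-generic. Consequently, every member of $\bbS \cap M$ has an $M$-generic extension.
\end{lemma}

\begin{proof}
Let $D \in M$ be dense in $\bbS$ and let $q' \leq q$. Extend $q'$ to some $(g,t,F) \in D$. Let $U$ be the set of $h \in \bbQ$ which extend the history of some member of $D$ with stem $t$. Then $U \in M$, and $U$ is open in $\bbQ$. The histories which are in $U$ or have no extension in $U$ form a dense open set in $M$. It contains a proper initial segment $h$ of $\bar h$. Since $g \in U$ and $g$ extends $h$, it follows that $h \in U$.

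By elementarity, there is a $(g',t,F') \in D \cap M$ such that $h$ extends $g'$. Then $(g,t,F \cup F')$ is below both $q'$ and $(g',t,F')$. So $D \cap M$ is predense below $q$.

For the last statement, given $(h_0,s,F_0) \in \bbS \cap M$, use Lemma \ref{complete history} to choose $\bar h$ extending $h_0$, and take $(\bar h,s,F_0)$.
\end{proof}

\begin{proposition}\label{ideal is proper}
$\bbS$ and $\bbP_I$ are proper.
\end{proposition}

\begin{proof}
Let $M \prec V_\theta$ be countable and contain the forcing in question. By elementarity, $M$ contains a guessing function which induces the same forcing, so it may be assumed that $J \in M$. For $\bbS$, apply Lemma \ref{master condition}.

For $\bbP_I$, let $B \in \bbP_I \cap M$. Choose $r_0 \in M$ forcing $\dot x \in B$ and an $M$-generic $q \leq r_0$. Let $D \in M$ be dense in $\bbP_I$ and let
$$D' = \{r \in \bbS : (\exists B' \in D)(r \forces \dot x \in B')\}.$$
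This set is in $M$, and it is dense. To see this, let $r \in \bbS$. By Lemma \ref{filter from real}, $[r]$ is $I^+$, so it has a subset $B' \in D$. Some $r'$ forces $\dot x \in B'$. By the same lemma, $r'$ forces that $r$ is in the generic filter. So $r$ and $r'$ have a common extension, which is in $D'$.

Hence $q$ forces that the generic filter meets $D' \cap M$. For a member of $D' \cap M$, the witness $B'$ can be found in $M$. So $q \forces \dot x \in \bigcup(D \cap M)$. As $D$ was arbitrary, $q$ forces $\dot x$ into the Borel set of members of $B$ which are $\bbP_I$-generic over $M$. That set is therefore $I^+$, and Fact \ref{properness} applies.
\end{proof}

\begin{proposition}\label{irregular}
Every $I^+$ Borel set meets both $W$ and $\R \setminus W$. Hence $W \cap C$ is not Borel for any $I^+$ Borel set $C$.
\end{proposition}

\begin{proof}
Let $B \in \bbP_I$. Choose a countable $M \prec V_\theta$ with $J,B \in M$, and $r_0 = (h_0,s_0,F_0) \in M$ forcing $\dot x \in B$. Let $\bar h$ extend $h_0$ and be complete for $M$. Let $z = k(\bar h)$.

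Fix $Z \subseteq \{0,1\}$. It will be shown that some $x \in B$ obeys $\bar h$ and has $\pat(x,z) = Z$. Let $h^+$ be the extension of $\bar h$ of length $\delta_M + 1$ with $h^+(\delta_M) = Z$. It is in $\bbQ$ by Lemma \ref{extension}. Let $F^* = \{K(z,j) : j \in Z\}$. List the dense subsets of $\bbS$ in $M$ as $(D_n : n \in \omega)$.

Suppose $r_n = (h_n,s_n,F_n) \in \bbS \cap M$ has been defined, with $h_n$ an initial segment of $\bar h$. For $j \in 3 \setminus Z$, $K(z,j)$ is almost disjoint from $\bigcup(F_n \cup F^*)$. So there is a condition
$$q_n = (h^+,s',F_n \cup F^*) \leq (h^+,s_n,F_n \cup F^*)$$
such that $s'$ takes the value $1$ at a new element of each such $K(z,j)$. By Lemma \ref{master condition}, $q_n$ is compatible with some $(g,t,F) \in D_n \cap M$. Then $g$ is a proper initial segment of $\bar h$. Let $s_{n+1}$ be the stem of a common extension, let $h_{n+1}$ be the longer of $h_n$ and $g$, and let $F_{n+1} = F_n \cup F$. The resulting $r_{n+1}$ is in $M$ and lies below $r_n$ and $(g,t,F)$. Moreover, $s_{n+1}$ vanishes on $\bigcup F^*$ from $|s_n|$ onward.

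The $r_n$ generate a filter $G$ which is generic over $M$. Let $x = x_G$. By Lemma \ref{filter from real}, $x \in B$ and $x$ obeys every $h_n$. The lengths of the $h_n$ are cofinal in $\delta_M$, so $x$ obeys $\bar h$. By construction, $\pat(x,z) = Z$.

If $Z = \emptyset$, then $x \in W$. If $Z = \{0\}$, then the histories obeyed by $x$ are the initial segments of $\bar h$, and the pattern of $x$ is nonempty at the key of each of them. So $x \notin W$.

Finally, if $W \cap C$ were Borel, then $W \cap C$ or $C \setminus W$ would contradict the first statement.
\end{proof}

\begin{theorem}\label{general theorem}
\emph{($\ZF + \DC$)} If there is a guessing function, then $\Reg$ fails. In particular, $\Reg$ fails if every real has a sharp and $\mathcal{P}(\R) \subseteq L(A,\R)$ for some $A \subseteq \R$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{guessing exists}, \ref{ideal is proper}, and \ref{irregular}.
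\end{proof}

By Fact \ref{determinacy facts}, this answers both parts of Question \ref{main question}. In $L(\R)$, the counterexample is projective.

\begin{theorem}\label{main theorem}
\emph{($\ZF + \AD + V = L(\R)$)} There are a $\sigma$-ideal $I$ on $\R$ and a $\Delta^1_3$ set $W$ such that $\bbP_I$ is proper, the set of codes of $I^+$ Borel sets is $\Sigma^1_4$, and every $I^+$ Borel set meets both $W$ and its complement.
\end{theorem}

\begin{proof}
Use the function $J$ of Proposition \ref{guessing exists} with $A = \emptyset$. Only the complexities remain to be computed.

Code a history $h$ by a real $v$ which gives a wellordering of a subset of $\omega$ and two subsets of its field. For $\xi \leq |h|$, an enumeration $w$ of the blocks below $\xi$, if there are any, is uniformly arithmetical in $v$. So $w^\sharp$ is uniformly recursive in $v^\sharp$. Hence a code for $h$ together with $c(|h|,a_h)$ is uniformly arithmetical in $v^\sharp$. In terms of such a code, the statements ``$\xi$ is countable in $N(h \upharpoonright \xi)$'' and ``$z$ is the least code for $\xi$ in $N(h \upharpoonright \xi)$'' are $\Sigma^1_2$.

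The sharp function is total and has a $\Pi^1_2$ graph. So $\Delta^1_3$ is closed under substitution of this function, as well as under Boolean operations and number quantifiers. It follows that ``$h \in \bbQ$'', ``$z = k(h)$'', ``$x$ obeys $h$'', ``$r \in \bbS$'', and ``$x \in [r]$'' are $\Delta^1_3$ in the codes. So are the order and the compatibility relation of $\bbS$, since two conditions are compatible exactly when the longer history, the longer stem, and the union of the third coordinates give a common extension.

In particular, $W$ is $\Sigma^1_3$. For any $x$, the histories obeyed by $x$ have bounded length, since otherwise their keys would form an $\omega_1$-sequence of distinct reals. So $x$ obeys a longest history. Therefore $x \notin W$ if and only if $x$ obeys some $h$ such that either $h \notin \bbQ$ or $\pat(x,k(h))$ is a nonempty subset of $\{0,1\}$. This is also $\Sigma^1_3$, so $W$ is $\Delta^1_3$.

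\smallskip
Claim: A Borel set $B$ is $I^+$ if and only if there are $q \in \bbS$ and countable sets $Y_n \subseteq \bbS$, each predense below $q$, such that
$$[q] \cap \bigcap_{n \in \omega} \bigcup_{r \in Y_n} [r] \subseteq B.$$

Proof of Claim: Such a $q$ forces $\dot x$ into the set on the left, by Lemma \ref{filter from real}. Conversely, let $M \prec V_\theta$ be countable with $J,B \in M$, and let $r_0 \in M$ force $\dot x \in B$. Let $q \leq r_0$ be $M$-generic, and let the $Y_n$ be the sets $D \cap M$ for dense $D \in M$. If $x$ is in the set on the left, then $G = \{r \in \bbS \cap M : x \in [r]\}$ is a filter which is generic over $M$, with $r_0 \in G$ and $x_G = x$. By Lemma \ref{filter from real}, $x \in B$. This proves the claim.
\smallskip

Predensity below $q$ and the displayed inclusion are both $\Pi^1_3$ in the codes. So the set of codes of $I^+$ Borel sets is $\Sigma^1_4$.
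\end{proof}

\section{Canonization, Absoluteness, and Consistency Strength}\label{consequences}

In the first two results, $I$, $W$, and $\bbS$ are the objects from the proof of Theorem \ref{main theorem}. The first shows that $\AD_\R$ cannot be replaced by $\AD^+$ in the theorem of Chan and Magidor \cite{ChanMagidor}.

\begin{corollary}\label{canonization fails}
\emph{($\ZF + \AD + V = L(\R)$)} There is a $\Delta^1_3$ equivalence relation $E$ with countable classes such that $E \upharpoonright C$ is not Borel for any $I^+$ Borel set $C$.
\end{corollary}

\begin{proof}
Finite changes to a real do not affect its patterns, so they do not affect membership in $W$. Let $x \mathrel{E} y$ if $x = y$, or if $x \in W$ and $x \triangle y$ is finite.

Suppose $r \forces \dot x \in C$. Let $n$ be odd and larger than the length of the stem of $r$. Changing the value at $n$ of every stem defined at $n$ is an automorphism of $\bbS$. It fixes $r$ and turns $\dot x$ into $\dot x \triangle \{n\}$. So $C' = \{x \in C : x \triangle \{n\} \in C\}$ is $I^+$. If $E \upharpoonright C$ were Borel, then $W \cap C' = \{x \in C' : x \mathrel{E} (x \triangle \{n\})\}$ would be Borel, contrary to Proposition \ref{irregular}.
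\end{proof}

The next result shows that the embedding theorem of Neeman and Zapletal \cite{NeemanZapletal}, proved under $\AD^+$ for absolutely proper forcings in \cite{NeemanNorwood}, does not hold under $\AD^+$ for all proper forcings on the reals.

\begin{corollary}
\emph{($\ZF + \AD + V = L(\R)$)} The proper forcing $\bbS$, which is $\Delta^1_3$ in the codes, changes the truth value of a projective sentence.
\end{corollary}

\begin{proof}
Let $\psi(v,u)$ be a $\Sigma^1_3$ formula saying that $v$ codes some $h \in \bbQ$ and $u$ lists the keys of the proper initial segments of $h$, indexed by the field of the wellordering in $v$. Given $v$ and $u$, it is an arithmetical condition that $x$ obeys $h$. Consider the sentence which says that there is an $x$ such that, for every countable ordinal $\alpha$, there are $v$ and $u$ with $\psi(v,u)$ which describe a history of length $\alpha$ obeyed by $x$. It is false in $V$, as shown above. In an $\bbS$-extension, $\omega_1$ is preserved by properness, and true instances of $\psi$ remain true by Shoenfield absoluteness. So the generic real witnesses the sentence there.
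\end{proof}

\begin{remark}\label{trees}
Under $\AD$, both $W$ and its complement are projections of trees on $\omega \times \mathrm{ON}$. No condition of $\bbP_I$ can force the generic real into the projection of either tree. Otherwise, the dense sets deciding the leftmost branch would put all points of the condition which are generic over a suitable $M$ into that projection, contradicting Proposition \ref{irregular}. So complementary trees need not remain complementary after proper forcing over $L(\R)$.

It matters that properness is evaluated in $L(\R)$. If $V$ satisfies $\ZFC$ and has a measurable cardinal above infinitely many Woodin cardinals, then the same $\bbP_I$ is not proper in $V$. This follows from Corollary \ref{canonization fails} and the canonization theorem of \cite{ChanMagidor} for equivalence relations in $L(\R)$.
\end{remark}

\begin{corollary}\label{strength}
$\ZF + \DC + \AD + \Reg$ implies that $\mathcal{P}(\R) \not\subseteq L(A,\R)$ for all $A \subseteq \R$, and that $\R^\sharp$ exists. So it proves the consistency of $\ZF + \AD$.
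\end{corollary}

\begin{proof}
The first conclusion follows from Theorem \ref{general theorem}. Under $\AD + \DC$, if some set of reals is not in $L(\R)$, then $\R^\sharp$ exists; see \cite{SteelVanWesep}.
\end{proof}

\section{Positive Answers}\label{positive answers}

In this section, $N$ is an inner model of $\ZF + \DC$ containing all the reals, and $N$ satisfies that $I$ is a $\sigma$-ideal with $\bbP_I$ proper. A sharp or a measure from outside $N$ will be used to find a countable substructure whose generic extensions are correct, as in \cite{Chan}. Such a substructure need not belong to $N$. The following lemma, proved by the usual absoluteness argument for embeddings of a countable structure, shows that properness still applies to it.

\begin{lemma}\label{transfer}
Let $M \prec V_\theta^N$ be countable in $V$, with $\bbP_I \in M$ and $B \in \bbP_I \cap M$. Then $C = \{x \in B : x \text{ is $\bbP_I$-generic over } M\}$ is an $I^+$ Borel set.
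\end{lemma}

\begin{proof}
Enumerate $M$ as $(m_i : i \in \omega)$ with $m_0 = \bbP_I$. The types of the finite initial segments of this sequence in $V_\theta^N$ are coded by one real. So $N$ contains the tree of finite sequences from $V_\theta^N$ which begin with $\bbP_I$ and realize these types. This tree has a branch in $V$, so it has no rank function. By $\DC$ in $N$, it has a branch $(m'_i : i \in \omega) \in N$.

Then $M' = \{m'_i : i \in \omega\} \prec V_\theta^N$, and $m_i \mapsto m'_i$ is an isomorphism. It fixes each real, and hence each Borel set, in $M$. So if it sends a dense $D \subseteq \bbP_I$ to $D'$, then $D \cap M = D' \cap M'$. Thus $M$ and $M'$ have the same generic points. Apply Fact \ref{properness} to $M'$ in $N$.
\end{proof}

A set of ordinals $T$ is an \emph{$\infty$-Borel code} for $A$ if, for some formula $\varphi$ and all reals $x$, $x \in A \Leftrightarrow L[T,x] \models \varphi(T,x)$.

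\begin{lemma}\label{Borel on generics}
Let $M$, $B$, and $C$ be as in Lemma \ref{transfer}, and let $T$ be an $\infty$-Borel code for $A$. Let $\sigma = M \cap \R$, and let $\bar\bbP$ be the set of codes in $\sigma$ for members of $\bbP_I$. Let $\mathcal{K}$ be the least inner model of $\ZF$ containing $T$, $\sigma$, and $\bar\bbP$. Suppose that every subset of $\sigma$ in $\mathcal{K}$ has the form $D \cap \sigma$ with $D \in M$. Then $A \cap C$ is Borel.
\end{lemma}

\begin{proof}
Order $\bar\bbP$ by inclusion of the coded sets. This order is in $\mathcal{K}$ by Mostowski absoluteness. If $D \in M$ and $D \cap \sigma$ is dense in $\bar\bbP$, then by elementarity the conditions with a code in $D$ are dense in $\bbP_I$. So for each $x \in C$, the set $G_x$ of members of $\bar\bbP$ which code a set containing $x$ is $\bar\bbP$-generic over $\mathcal{K}$. A single name $\tau$ evaluates to $x$ under each $G_x$, because $n \in x$ if and only if some member of $G_x$ codes a subset of $\{y : n \in y\}$. Hence for $x \in C$, $x \in A$ if and only if some member of $G_x$ forces over $\mathcal{K}$ that $L[\check T,\tau] \models \varphi(\check T,\tau)$. Since $\bar\bbP$ is countable, this is a Borel condition on $x$.
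\end{proof}

\begin{theorem}\label{sigma12}
\emph{($\ZF + \DC$)} If $\R^\sharp$ exists, then $L(\R)$ satisfies that every $\bSigma^1_2$ set is $I$-regular whenever $\bbP_I$ is proper.
\end{theorem}

\begin{proof}
There is a club class $\Lambda$ of indiscernibles for $L(\R)$ with real parameters, every member of $L(\R)$ is definable from a real and members of $\Lambda$, and $\R^\sharp$ is the theory of these indiscernibles \cite{Solovay}.

Let $N = L(\R)$, let $A$ be $\Sigma^1_2(z)$, and let $B \in \bbP_I$. For a large $\lambda$, choose a countable $M^* \prec V_\lambda$ containing $\R^\sharp$, $V_\theta^N$, $\bbP_I$, $B$, and $z$. Let $M = M^* \cap V_\theta^N$ and $\sigma = M \cap \R$. Then $M \prec V_\theta^N$.

Let $H$ be the class of sets definable in $L(\R)$ from members of $\sigma \cup \Lambda$. A true existential statement with parameters in $H$ has a witness which is ordinal definable in $L(\R)$ from some real. Which reals have this property can be read from $\R^\sharp$, so one of them is in $\sigma$. Hence $H \prec L(\R)$. Each real in $H$ can be read from $\R^\sharp$ and a member of $\sigma$, so $H \cap \R = \sigma$, and $H$ collapses to $L(\sigma)$.

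The sets of reals in $L(\R)$ are the sections of $\R^\sharp$ given by a formula and a real. So $H$ and $M$ contain the same sets of reals, namely the sections given by a formula and a member of $\sigma$. It follows that the subsets of $\sigma$ in $L(\sigma)$ are exactly the sets $D \cap \sigma$ with $D \in M$. In particular, $\bar\bbP \in L(\sigma)$. By Shoenfield absoluteness, $z$ is an $\infty$-Borel code for $A$. Lemmas \ref{transfer} and \ref{Borel on generics}, with $\mathcal{K} = L(\sigma)$, give an $I^+$ Borel $C \subseteq B$ with $A \cap C$ Borel.
\end{proof}

So the set $W$ of Theorem \ref{main theorem} cannot in general be taken to be $\bSigma^1_2$ or $\bPi^1_2$.

\begin{fact}\label{ADR facts}
\emph{($\ZF + \DC + \AD_\R$)} (i) $\AD^+$ holds in every inner model containing the reals. In particular, every set of reals in such a model has an $\infty$-Borel code there.

(ii) Let $\mu$ be the filter generated by the sets $\{\sigma : \sigma \text{ is countable, nonempty, and closed under } f\}$, for $f : {}^{<\omega}\R \rightarrow \R$. Then $\mu$ is a countably complete ultrafilter, and each real belongs to almost all $\sigma$. Moreover, $\mu$ is normal: if $\emptyset \neq Y_\sigma \subseteq \sigma$ for almost all $\sigma$, then some real belongs to $Y_\sigma$ for almost all $\sigma$.
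\end{fact}

\begin{proof}
(i) is due to Woodin; see \cite{Larson}. For (ii), see \cite{Solovay}.
\end{proof}

\begin{theorem}\label{without ADR}
\emph{($\ZF + \DC + \AD_\R$)} There is an inner model of $\ZF + \DC + \AD^+ + \neg\AD_\R + \Reg$.
\end{theorem}

\begin{proof}
Let $N = \mathrm{HOD}(\R)$, the class of sets which are hereditarily ordinal definable from reals. In $N$, every nonempty set is a surjective image of some $\lambda \times \R$, so $\DC$ in $N$ follows from $\DC$ for relations on $\R$. By Fact \ref{ADR facts}, $N \models \AD^+$.

The relation ``$y$ is not ordinal definable from $x$'' is in $N$ and has nonempty sections. No function $f \in N$ uniformizes it, because if $f$ is ordinal definable from $z$, then so is $f(z)$. As $\AD_\R$ implies uniformization, $N \models \neg\AD_\R$. This also shows that some set of reals is not in $N$. By Wadge's lemma, every set of reals in $N$ is a continuous preimage of that set. So in $V$ there is a surjection $e : \R \rightarrow \mathcal{P}(\R) \cap N$.

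\smallskip
Claim: For $\mu$-almost all $\sigma$, every subset of $\sigma$ which is ordinal definable from $\sigma$ and a member of $\sigma$ has the form $e(u) \cap \sigma$ with $u \in \sigma$.

Proof of Claim: Suppose not. By normality, there is a single $z$ such that for almost all $\sigma$, some counterexample is ordinal definable from $\sigma$ and $z$. Let $Y_\sigma$ be the first counterexample in the canonical wellordering of such sets, and let $\rho(\sigma)$ be its index. Let
$$D = \{y : y \in Y_\sigma \text{ for almost all } \sigma\}.$$
By $\DC$, the ultrapower of the ordinals by $\mu$ is wellordered. $D$ is definable from $z$ and the ordinal represented by $\rho$. So $D = e(u)$ for some $u$. Normality, applied to $(D \cap \sigma) \triangle Y_\sigma$, gives $D \cap \sigma = Y_\sigma$ for almost all $\sigma$. Also $u \in \sigma$ for almost all $\sigma$. This contradiction proves the claim.
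\smallskip

Now let $A \in N$ be a set of reals, let $\bbP_I$ be proper in $N$, and let $B \in \bbP_I$. Let $T \in N$ be an $\infty$-Borel code for $A$. Choose a real $z$ from which $T$ and $\bbP_I$ are ordinal definable, and a function $f$ witnessing that the set in the claim is in $\mu$. For a large $\lambda$, let $M^* \prec V_\lambda$ be countable and contain $e$, $f$, $z$, $V_\theta^N$, $\bbP_I$, and $B$. Let $M = M^* \cap V_\theta^N$ and $\sigma = M \cap \R$.

Since $\sigma$ is closed under $f$, the conclusion of the claim holds at $\sigma$. Every subset of $\sigma$ in the model $\mathcal{K}$ of Lemma \ref{Borel on generics} is ordinal definable from $\sigma$ and a member of $\sigma$. Also $e(u) \in M$ for all $u \in \sigma$. So Lemmas \ref{transfer} and \ref{Borel on generics} give an $I^+$ Borel $C \subseteq B$ with $A \cap C$ Borel.
\end{proof}

\section{Conclusion}\label{conclusion}

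Over $\ZF + \DC$, the theory $\AD^+ + \Reg$ lies strictly between $\AD^+$ and $\AD_\R$, provided that $\DC + \AD_\R$ is consistent. Corollary \ref{strength} and Theorem \ref{without ADR} give only rough bounds on its strength.

\begin{question}
What is the consistency strength of $\ZF + \DC + \AD + \Reg$? Under $\DC + \AD^+$, is $\Reg$ equivalent to the nonexistence of a guessing function?
\end{question}

The irregular set has been placed as low in the projective hierarchy as Theorem \ref{sigma12} allows. No such claim is made for the ideal. In particular, nothing here decides whether $\AD$ implies regularity for a particular classical forcing such as Mathias forcing.

\begin{question}
Assume $\AD + V = L(\R)$. If $\bbP_I$ is proper and the set of codes of $I^+$ Borel sets is $\bSigma^1_2$ or $\bPi^1_2$, is every set of reals $I$-regular?
\end{question}

\begin{thebibliography}{99}

\bibitem{AsperoKaragila} D. Asper\'o and A. Karagila, \emph{Dependent choice, properness, and generic absoluteness}, Rev. Symb. Log. \textbf{14} (2021), 225--249.

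\bibitem{Chan} W. Chan, \emph{Equivalence relations which are Borel somewhere}, arXiv:1511.07981.

\bibitem{ChanMagidor} W. Chan and M. Magidor, \emph{When an equivalence relation with all Borel classes will be Borel somewhere?}, arXiv:1608.04913.

\bibitem{Drucker} O. Drucker, \emph{Borel canonization of analytic sets with Borel sections}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{Ikegami} D. Ikegami, \emph{Determinacy and regularity properties for idealized forcings}, Math. Log. Q. \textbf{68} (2022).

\bibitem{JensenSolovay} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{Kanamori} A. Kanamori, \emph{The higher infinite}, second ed., Springer, 2003.

\bibitem{Kechris} A. S. Kechris, \emph{The axiom of determinacy implies dependent choices in $L(\R)$}, J. Symbolic Logic \textbf{49} (1984), 161--173.

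\bibitem{Khomskii} Y. Khomskii, \emph{Regularity properties and definability in the real number continuum}, Ph.D. thesis, Universiteit van Amsterdam, 2012.

\bibitem{Larson} P. B. Larson, \emph{Extensions of the axiom of determinacy}, University Lecture Series, vol. 78, American Mathematical Society, 2023.

\bibitem{NeemanNorwood} I. Neeman and Z. Norwood, \emph{Happy and mad families in $L(\R)$}, J. Symb. Log. \textbf{83} (2018), 572--597.

\bibitem{NeemanZapletal} I. Neeman and J. Zapletal, \emph{Proper forcings and absoluteness in $L(\R)$}, Comment. Math. Univ. Carolin. \textbf{39} (1998), 281--301.

\bibitem{Schilhan} J. Schilhan, \emph{Universal domination and idealized forcing}, arXiv:2608.18964.

\bibitem{Schindler} R. Schindler, \emph{Proper forcing and remarkable cardinals II}, J. Symbolic Logic \textbf{66} (2001), 1481--1492.

\bibitem{ShelahStanley} S. Shelah and L. J. Stanley, \emph{Coding and reshaping when there are no sharps}, Set Theory of the Continuum, MSRI Publications, vol. 26, Springer, 1992, 407--416.

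\bibitem{Solovay} R. M. Solovay, \emph{The independence of $\DC$ from $\AD$}, Cabal Seminar 76--77, Lecture Notes in Math., vol. 689, Springer, 1978, 171--183.

\bibitem{SteelVanWesep} J. R. Steel and R. Van Wesep, \emph{Two consequences of determinacy consistent with choice}, Trans. Amer. Math. Soc. \textbf{272} (1982), 67--85.

\bibitem{Zapletal} J. Zapletal, \emph{Forcing idealized}, Cambridge Tracts in Mathematics, vol. 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
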